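\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Con}[Thm]{Conjecture}
\newtheorem{Que}[Thm]{Question}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Not}[Thm]{Notation}

\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\A{\mathbb A}
\def\bP{\mathbf P}\def\bS{\mathbb S}
\def\cO{\mathcal O}\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cN{\mathcal N}
\def\cL{\mathcal L}\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cR{\mathcal R}
\def\cS{\mathcal S}\def\cE{\mathcal E}\def\cF{\mathcal F}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\title{A Flat Deformation of the Diagonal and Boij--S\"oderberg Decompositions}
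\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a set of $n+1$ integers. Erman and Sam attached to $W$ a sheaf $\cU_W$ on $\bP^n\times\bP^n$ that is resolved by supernatural bundles. We prove their conjecture that the transform of a sheaf $E$ by $\cU_W$ is a flat deformation of a multiple of $E$. The deformation takes place on the level of kernels, over the affine line, and its very general member multiplies every cohomology table by the same constant.

We then turn to the question of Eisenbud and Schreyer whether the Boij--S\"oderberg decomposition of a vector bundle comes from deforming a multiple of the bundle. We show that it does whenever the decomposition involves at most $n+1$ distinct roots in total. In particular, a multiple of any supernatural bundle deforms to a homogeneous bundle through supernatural bundles. For an arbitrary bundle, we obtain the deformation after adding a fixed direct sum of line bundles.
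\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Eisenbud and Schreyer proved in \cite{ES09} that the cohomology table of a vector bundle on projective space is a positive rational combination of the tables of supernatural bundles. Their theorem is numerical, and it is an open problem to account for it by an operation on the bundle itself. As the coefficients are fractions, such an operation has to start from a multiple of the bundle.

In this paper we construct an operation of this kind, whose existence was predicted by Erman and Sam.

\subsection{Supernatural transforms}
We work over $\C$, and let $V=H^0(\bP^n,\cO(1))$ with $n\geq1$. The \emph{cohomology table} of a coherent sheaf $E$ on $\bP^n$ is
\[
\gamma(E):=\bigl(h^i(E(e))\bigr)_{0\le i\le n,\ e\in\Z}.
\]
A vector bundle $E$ is \emph{supernatural} with roots $z_1>\dots>z_n$ in $\Z$ if every $E(z_j)$ is acyclic and, for every other $e$, the group $H^i(E(e))$ is non-zero exactly when $i=\#\{j: z_j>e\}$. The rank and the roots of such a bundle determine its Hilbert polynomial, hence its table. For each choice of roots $z$ there is an irreducible homogeneous supernatural bundle $A_z$; see Lemma \ref{lem:bott}.

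\begin{Not}\label{not:W}
Fix a set of integers $W=\{w_0>w_1>\dots>w_n\}$. We put
\[
A_p:=A_{W\setminus\{w_p\}}\quad(0\le p\le n),\qquad m=m_W:=\prod_{i<j}\frac{w_i-w_j}{j-i}.
\]
Erman and Sam \cite{ErS16} constructed an equivariant exact sequence on $\bP^n\times\bP^n$
\begin{equation}\label{eq:res}
0\to\cO(w_n)\boxtimes A_n\to\dots\to\cO(w_1)\boxtimes A_1\to\cO(w_0)\boxtimes A_0\to\cU_W\to0,
\end{equation}
in which $\cU_W$ is supported on a thickening of the diagonal $\Delta$. We recall the construction in Section \ref{sec:kernel}. The associated transform is
\[
\Phi_W(E):=p_{2*}(\cU_W\otimes p_1^*E).
\]
\end{Not}

When $W=\{0,-1,\dots,-n\}$, the sequence \eqref{eq:res} is Beilinson's resolution of the diagonal and $\Phi_W$ is the identity. In general $\Phi_W(E)$ is not a multiple of $E$.

\begin{Con}[Erman--Sam \cite{ErS16}]\label{con:ErS}
For every coherent sheaf $E$ on $\bP^n$, the sheaves $E^{\oplus m}$ and $\Phi_W(E)$ are fibers of one flat family.
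\end{Con}

Our main result proves the conjecture for all $E$ simultaneously, and also controls the cohomology along the family.

\begin{Thm}\label{thm:main}
There exists a coherent sheaf $\cU$ on $\bP^n\times\bP^n\times\A^1$, flat over $\A^1$, with the following properties. Here $\cU_s$ is the fiber over $s\in\A^1$, and $\Phi_s(E):=p_{2*}(\cU_s\otimes p_1^*E)$.
\begin{enumerate}[(1)]
\item (End points) $\cU_0\cong\cO_\Delta^{\oplus m}$ and $\cU_1\cong\cU_W$.
\item (Flatness) For every coherent sheaf $E$, the sheaves $\Phi_s(E)$ are the fibers of a coherent sheaf on $\bP^n\times\A^1$ that is flat over $\A^1$. This sheaf is a vector bundle when $E$ is one.
\item (Cohomology) If $s$ is not the reciprocal of an integer, then
\[
\gamma(\Phi_s(E))=m\,\gamma(E).
\]
When $E$ is a vector bundle, this equality holds for all but finitely many $s$.
\end{enumerate}
Statements (2) and (3) remain true when $p_1$ and $p_2$ are exchanged.
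\end{Thm}

\subsection{Boij--S\"oderberg decompositions}
By \cite[Theorem 0.5]{ES09}, the table of a vector bundle $E$ has a unique expression
\begin{equation}\label{eq:BS}
\gamma(E)=\sum_z c_z\,\gamma(A_z),\qquad c_z\in\Q_{>0},
\end{equation}
in which $z$ runs over a finite chain of root sequences for the termwise order.

\begin{Def}
A family of vector bundles on $\bP^n$ is \emph{table-preserving} if all of its members have the same cohomology table. We write $E\approx F$ if $E$ and $F$ are joined by a finite chain of table-preserving families over smooth connected curves.
\end{Def}

The following question goes back to Eisenbud and Schreyer; see \cite{ErS16,ErS17} for a discussion.

\begin{Que}\label{que:ES}
Given a vector bundle $E$ with decomposition \eqref{eq:BS}, is there an integer $k\geq1$ such that $E^{\oplus k}\approx\bigoplus_zA_z^{\oplus kc_z}$?
\end{Que}

Theorem \ref{thm:main} gives an affirmative answer whenever all the roots occurring in \eqref{eq:BS} lie in a set of $n+1$ integers.

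\begin{Thm}\label{thm:face}
Let $E$ be a vector bundle on $\bP^n$ with $\gamma(E)=\sum_{p=0}^nc_p\,\gamma(A_p)$, where $c_p\in\Q_{\geq0}$. Then the numbers $mc_p$ are integers, and there is a table-preserving family over a Zariski open subset of $\A^1$ that contains both $E^{\oplus m}$ and a bundle with a filtration whose quotients are $A_0^{\oplus mc_0},\dots,A_n^{\oplus mc_n}$. Moreover,
\[
E^{\oplus m}\approx\bigoplus_{p=0}^nA_p^{\oplus mc_p}.
\]
\end{Thm}

The case of a single term says that the moduli stack of supernatural bundles becomes connected after taking multiples.

\begin{Cor}\label{cor:supernatural}
For every root sequence $z$ there is an integer $m\geq1$ with the following property. For each supernatural bundle $E$ with roots $z$, the bundle $E^{\oplus m}$ and a multiple of $A_z$ belong to one family of supernatural bundles over an open subset of $\A^1$. In particular, any two supernatural bundles $E,E'$ with roots $z$ and of equal rank satisfy $E^{\oplus m}\approx E'^{\oplus m}$.
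\end{Cor}

The corollary applies, for instance, to all Ulrich bundles on the $d$-th Veronese embedding of $\bP^n$, since these are supernatural with roots $-d,-2d,\dots,-nd$ by \cite[Theorem 5.1]{ESW03}.

For an arbitrary table, the answer to Question \ref{que:ES} is affirmative up to a summand that does not grow with the multiple.

\begin{Thm}\label{thm:stable}
Let $E$ be a vector bundle on $\bP^n$ with decomposition \eqref{eq:BS}. There exist an integer $k\geq1$ and a direct sum of line bundles $G$ such that, for every $N\geq1$,
\[
E^{\oplus kN}\oplus G\approx\Bigl(\bigoplus_zA_z^{\oplus kNc_z}\Bigr)\oplus G.
\]
\end{Thm}

\begin{Rem}\label{rem:intro}
Some comments on the scope of these results and on earlier work are in order.
\begin{enumerate}[(1)]
\item Conjecture \ref{con:ErS} is proved in full, but Question \ref{que:ES} is not. We do not know how to remove $G$ from Theorem \ref{thm:stable} in general. The proof of Theorem \ref{thm:face} does not extend to every table, because the table of $\Phi_s(E)$ may jump at $s=1$; see Example \ref{ex:jump}. We have stated both problems in our own wording and normalization.
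\item The closest earlier result is in \cite{ErS16}: for bundles as in Theorem \ref{thm:face}, the transform $\Phi_W(E)$ is filtered by supernatural bundles. We include the short argument as Lemma \ref{lem:filtration}. What is new is the family that connects this transform to $E^{\oplus m}$. For Betti tables of modules, Eisenbud, Erman and Schreyer \cite{EES13} gave conditions under which the decomposition comes from a filtration of the module itself.
\item The sequence \eqref{eq:res} rests on the equivariant pure resolutions of Eisenbud, Fl\o ystad and Weyman \cite{EFW11}. The proof of Theorem \ref{thm:stable} follows Horrocks' method \cite{Hor64} of removing intermediate cohomology.
\end{enumerate}
\end{Rem}

\subsection{Complex powers of a line bundle}
The line bundle $\cL=\cO(1,-1)$ is trivial on $\Delta$. Its transition functions on a thickening of $\Delta$ are therefore unipotent, and $\cL^t$ makes sense there for every $t\in\C$. This is the device behind twisted differential operators, as in \cite{BB93}. For $s\neq0$, our kernel is
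\[
\cU_s\cong\cU_W\otimes\cL^{1/s-1}.
\]
To take the limit as $s\to0$, we simultaneously rescale the directions normal to $\Delta$ by $s$. The elementary limit $(1+s\eta)^{1/s}\to\exp(\eta)$ then produces a vector bundle on the reduced diagonal. The resolution \eqref{eq:res} forces this bundle to be trivial.

\subsection*{Organization of the paper}
Section \ref{sec:diag} describes sheaves near the diagonal in coordinates and recalls the kernel $\cU_W$. Section \ref{sec:def} constructs the family and proves Theorem \ref{thm:main}. Theorem \ref{thm:face} and Corollary \ref{cor:supernatural} are deduced in Section \ref{sec:face}. Section \ref{sec:stable} proves Theorem \ref{thm:stable}, and does not use Sections \ref{sec:diag} and \ref{sec:def}.

\section{Sheaves near the diagonal}\label{sec:diag}

\subsection{Notions and standard facts}
We write $X$ and $Y$ for the first and second factors of $\bP^n\times\bP^n$. Let
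\[
\cK:=\ker\bigl(V\otimes\cO\to\cO(1)\bigr),\qquad \Omega=\cK(-1).
\]
For a partition $\mu=(\mu_1\geq\dots\geq\mu_n\geq0)$, we denote by $\bS_\mu$ the Schur functor and by $|\mu|$ the sum of the parts.

\begin{Lem}[Bott; see {\cite[Chapter 4]{Wey03}}]\label{lem:bott}
The bundle $\bS_\mu\cK\otimes\cO(c)$ is supernatural with roots $z_j=\mu_j-j-c$. Up to isomorphism it depends only on $z$, and we denote it by $A_z$. In Notation \ref{not:W}, the only non-zero cohomology group of $A_p(w_p)$ is $H^p$, and its dimension is $m$.
\end{Lem}

Here the independence of $\mu$ and $c$ comes from $\det\cK=\cO(-1)$. The value $m$ is given by Weyl's dimension formula.

\begin{Lem}[Beilinson \cite{Bei78}]\label{lem:trivial}
Let $F$ be a coherent sheaf on $\bP^n$ such that $F(-1),\dots,F(-n)$ are acyclic. Then $F\cong H^0(F)\otimes\cO$.
\end{Lem}

\begin{Lem}\label{lem:CM}
Let $\cV$ be a coherent sheaf on $X\times Y\times\A^1$ with set-theoretic support in $\Delta\times\A^1$. If its direct image on $Y\times\A^1$ is locally free, then so is its direct image on $X\times\A^1$.
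\end{Lem}
\begin{proof}
Both projections are finite and bijective on any thickening of $\Delta\times\A^1$. Depth is unchanged by a finite direct image. So the direct image on $X\times\A^1$ is a maximal Cohen--Macaulay sheaf on a smooth variety, and is locally free by the Auslander--Buchsbaum formula.
\end{proof}

\subsection{Local charts}\label{sec:charts}
From now on $\Omega$ is regarded as a bundle on $Y$. Put $\cS:=\Sym\Omega$ and $\cL:=\cO(1,-1)$. Evaluation of linear forms on $X$ defines a map
\[
\ev\colon p_2^*\Omega\subset V\otimes\cO(0,-1)\longrightarrow\cL.
\]
For $0\neq\alpha\in V$, let $U_\alpha\subset\bP^n$ be the open set where $\alpha\neq0$. The sets $Z_\alpha:=U_\alpha\times U_\alpha$ cover $X\times Y$, and $t_\alpha:=\alpha(x)/\alpha(y)$ trivializes $\cL$ on $Z_\alpha$. A local section $\kappa$ of $\Omega$ determines the function
\[
\kappa^\alpha:=\ev(\kappa)/t_\alpha.
\]
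If $\alpha$ is the $0$-th homogeneous coordinate, the standard basis of $\Omega|_{U_\alpha}$ goes to the functions $x_i/x_0-y_i/y_0$. Hence $\kappa\mapsto\kappa^\alpha$ extends to an isomorphism of $\cO_{U_\alpha}$-algebras
\begin{equation}\label{eq:chart}
\cS|_{U_\alpha}\xrightarrow{\ \sim\ }p_{2*}\cO_{Z_\alpha},
\end{equation}
which takes $\cS_{>0}$ to the ideal of the diagonal.

On $U_\alpha\cap U_\beta$, the section
\[
\eta_{\alpha\beta}:=\beta\otimes\beta(y)^{-1}-\alpha\otimes\alpha(y)^{-1}
\]
of $V\otimes\cO_Y(-1)$ lies in $\Omega$, and $\ev(\eta_{\alpha\beta})=t_\beta-t_\alpha$. Therefore
\begin{equation}\label{eq:trans}
\eta_{\alpha\beta}+\eta_{\beta\delta}=\eta_{\alpha\delta},\qquad
\frac{t_\beta}{t_\alpha}=1+(\eta_{\alpha\beta})^\alpha,\qquad
\kappa^\beta=\frac{\kappa^\alpha}{1+(\eta_{\alpha\beta})^\alpha}.
\end{equation}

The map $\ev$ makes $\bigoplus_{j\in\Z}\cL^j$ a graded $p_2^*\cS$-algebra. For a coherent graded $\cS$-module $\cM$, we define a sheaf on $X\times Y$ by
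\[
\cM^\sharp:=\Bigl(p_2^*\cM\otimes_{p_2^*\cS}\bigoplus_{j\in\Z}\cL^j\Bigr)_0.
\]

\begin{Lem}\label{lem:sharp}
The following statements hold.
\begin{enumerate}[(1)]
\item On $Z_\alpha$, the sheaf $\cM^\sharp$ corresponds under \eqref{eq:chart} to $\cM|_{U_\alpha}$. In particular, $\cM\mapsto\cM^\sharp$ is exact.
\item If $\cM$ is freely generated by a vector bundle $\cF$ placed in degree $d$, then $\cM^\sharp=p_2^*\cF\otimes\cL^{-d}$.
\item Suppose that $\cM_j=0$ for $j\gg0$, and let $a\in\Z$. Then $\cM^\sharp\otimes\cL^a$ has set-theoretic support in $\Delta$. Its transition map from the chart $\beta$ to the chart $\alpha$ is
\[
\nu\longmapsto(1+\eta_{\alpha\beta})^{a-j}\,\nu\qquad(\nu\in\cM_j).
\]
\end{enumerate}
\end{Lem}
\begin{proof}
By \eqref{eq:chart}, over $Z_\alpha$ the graded $\cS$-algebra $\bigoplus\cL^j$ is $\cS[t_\alpha^{\pm1}]$, with $\kappa^\alpha=\kappa\,t_\alpha^{-1}$. Thus $\cM^\sharp=\bigoplus_j\cM_j\,t_\alpha^{-j}$, and $\kappa^\alpha$ acts on it as $\kappa$ does on $\cM$. This proves (1). Statement (2) follows from the definition. In (3), the ideal $\cS_{>0}$ acts nilpotently, and \eqref{eq:trans} gives
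\[
\nu\,t_\beta^{a-j}=\bigl(1+(\eta_{\alpha\beta})^\alpha\bigr)^{a-j}\,\nu\,t_\alpha^{a-j}.\qedhere
\]
\end{proof}

\subsection{The kernel of Erman and Sam}\label{sec:kernel}
Put $d_p:=w_0-w_p$, so that $0=d_0<\dots<d_n$. Let $\mu(p)$ be the partition determined by
\[
\{\mu(p)_j+n-j:1\le j\le n\}=\{d_n-d_l:l\neq p\}.
\]
Note that $|\mu(p)|=|\mu(0)|+d_p$.

\begin{Thm}[\cite{EFW11}]\label{thm:EFW}
Let $K$ be a complex vector space of dimension $n$. There is a $\mathrm{GL}(K)$-equivariant graded $\Sym K$-module $N(K)$ of finite length that has an equivariant free resolution $F_n\to\dots\to F_0$, where $F_p$ is freely generated by $\bS_{\mu(p)}K$ in degree $d_p$.
\end{Thm}

By equivariance, we may replace $K$ by the bundle $\Omega$. Set
\[
c:=|\mu(0)|+d_n-n,\qquad \cN:=N(\Omega)\otimes\cO_Y(c),\qquad \cU_W:=\cN^\sharp\otimes\cL^{w_0}.
\]
The graded $\cS$-module $\cN=\bigoplus_{j\geq0}\cN_j$ has finitely many non-zero pieces, each of which is a vector bundle.

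By Lemma \ref{lem:sharp}, the sheaf $\cU_W$ has a resolution whose $p$-th term is
\[
p_2^*\bigl(\bS_{\mu(p)}\Omega\otimes\cO(c)\bigr)\otimes\cL^{w_p}
=\cO(w_p)\boxtimes\bigl(\bS_{\mu(p)}\cK\otimes\cO(-n-w_n)\bigr).
\]
Indeed, $c-|\mu(p)|-w_p=-n-w_n$. By Lemma \ref{lem:bott}, the roots of the second factor are the numbers $d_n-d_l+w_n=w_l$ with $l\neq p$. So this factor is $A_p$, and we have obtained \eqref{eq:res}.

\begin{Rem}
The sheaf $\cU_W$ does not depend on how \eqref{eq:res} is constructed. At a point $y\in Y$, an $\mathrm{SL}(V)$-equivariant map $\cO(w_1)\boxtimes A_1\to\cO(w_0)\boxtimes A_0$ gives a map $(A_1)_y\to\Sym^{d_1}V\otimes(A_0)_y$ that is equivariant for a Levi subgroup. Comparing central characters shows that its image lies in $\Sym^{d_1}\cK_y\otimes(A_0)_y$. By Pieri's rule, the map is unique up to a scalar.
\end{Rem}

\section{Deformation of the kernel}\label{sec:def}

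\subsection{Transition maps}
Let $s$ be the coordinate on $\A^1$. For $a,i\in\Z$, put
\[
q^a_i(s):=1+s(a-1-i).
\]

\begin{Def}
Over $U_\alpha\cap U_\beta$, let $\psi^a_{\alpha\beta}$ be the $\cO_Y[s]$-linear endomorphism of $\cN[s]$ given by
\begin{equation}\label{eq:psi}
\psi^a_{\alpha\beta}(\nu):=\sum_{l\geq0}\frac{q^a_jq^a_{j+1}\cdots q^a_{j+l-1}}{l!}\;\eta_{\alpha\beta}^{\,l}\,\nu\qquad(\nu\in\cN_j).
\end{equation}
Here $\eta^l_{\alpha\beta}$ is the $l$-th power in $\cS$, and the sum is finite. Let $C^a$ be the endomorphism of $\cN[s]$ that multiplies $\cN_j$ by $q^a_0q^a_1\cdots q^a_{j-1}$.
\end{Def}

\begin{Lem}\label{lem:identities}
Write $\eta=\eta_{\alpha\beta}$, and let $\kappa$ be a local section of $\Omega$. Then:
\begin{enumerate}[(1)]
\item $\psi^{a+1}_{\alpha\beta}=(1+s\eta)\,\psi^a_{\alpha\beta}$;
\item $(1+s\eta)\,\psi^a_{\alpha\beta}(\kappa\nu)=\kappa\,\psi^a_{\alpha\beta}(\nu)$;
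\item $\psi^a_{\alpha\beta}\circ C^a=C^a\circ\exp(\eta)$;
\item $\psi^a_{\alpha\alpha}=\mathrm{id}$ and $\psi^a_{\alpha\beta}\circ\psi^a_{\beta\delta}=\psi^a_{\alpha\delta}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Since $\cN[s]$ is free over $\C[s]$, it suffices to check each identity after tensoring with $\C(s)$. We have
\[
\frac{q^a_j\cdots q^a_{j+l-1}}{l!}=s^l\binom{1/s-1+a-j}{l}.
\]
So \eqref{eq:psi} is the binomial series
\begin{equation}\label{eq:binom}
\psi^a_{\alpha\beta}(\nu)=(1+s\eta)^{1/s-1+a-j}\,\nu\qquad(\nu\in\cN_j).
\end{equation}
This gives (1). It also gives (2), because $\kappa\nu\in\cN_{j+1}$ and $\cS$ is commutative.

Both sides of (3) send $\nu\in\cN_j$ to $\sum_lq^a_0\cdots q^a_{j+l-1}\,\eta^l\nu/l!$. By \eqref{eq:trans}, the maps $\exp(\eta_{\alpha\beta})$ satisfy the cocycle condition. As $C^a$ is invertible over $\C(s)$, statement (4) follows from (3).
\end{proof}

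\subsection{The family}
For each $\alpha$, we make $\cN[s]|_{U_\alpha}$ a coherent sheaf on $Z_\alpha\times\A^1$ by declaring that
\begin{equation}\label{eq:action}
\kappa^\alpha\ \text{ acts as }\ s\kappa.
\end{equation}
This is possible by \eqref{eq:chart}. The set-theoretic support lies in $\Delta\times\A^1$, because $\cS_{>0}$ acts nilpotently.

Let $\cR$ be the vector bundle on $Y$ obtained by gluing the bundles $\cN|_{U_\alpha}$ with the transition maps $\exp(\eta_{\alpha\beta})$.

\begin{Prop}\label{prop:family}
For each $a\in\Z$, the maps $\psi^a_{\alpha\beta}$ glue the sheaves \eqref{eq:action} to a coherent sheaf $\cV^a$ on $X\times Y\times\A^1$. It has the following properties.
\begin{enumerate}[(1)]
\item The direct images of $\cV^a$ on $Y\times\A^1$ and on $X\times\A^1$ are locally free.
\item $\cV^a\otimes\cL\cong\cV^{a+1}$.
\item $\cV^a_1\cong\cN^\sharp\otimes\cL^a$ and $\cV^a_0\cong\Delta_*\cR$.
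\item If $s\in\C$ satisfies $q_i^a(s)\neq0$ for all $i\geq0$, then $p_{2*}\cV^a_s\cong\cR$.
\end{enumerate}
\end{Prop}
\begin{proof}
We use $\psi^a_{\alpha\beta}$ to pass from the chart $\beta$ to the chart $\alpha$. In the chart $\beta$, the function $\kappa^\beta$ acts as $s\kappa$. By \eqref{eq:trans}, in the chart $\alpha$ it acts as $s\kappa\,(1+s\eta_{\alpha\beta})^{-1}$. Lemma \ref{lem:identities}.(2) says that $\psi^a_{\alpha\beta}$ intertwines these two actions. The ring of functions on $Z_\alpha\cap Z_\beta$ is a localization of the algebra generated by the $\kappa^\beta$ over $\cO(U_\alpha\cap U_\beta)$. So $\psi^a_{\alpha\beta}$ is a map of sheaves on $(Z_\alpha\cap Z_\beta)\times\A^1$. By Lemma \ref{lem:identities}.(4), the sheaves glue.

(1) The direct image on $Y\times\A^1$ is locally $\cN[s]$. The other claim follows from Lemma \ref{lem:CM}.

(2) Trivialize $\cL$ by $t_\alpha$ on $Z_\alpha$. Tensoring with $\cL$ then multiplies the transition map by the action of $t_\beta/t_\alpha$ in the chart $\alpha$. This action is $1+s\eta_{\alpha\beta}$, so the claim is Lemma \ref{lem:identities}.(1).

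(3) At $s=1$, the local sheaves \eqref{eq:action} and the transition maps \eqref{eq:binom} are those of Lemma \ref{lem:sharp}. At $s=0$, the ideal of the diagonal acts as zero by \eqref{eq:action}. Also $q^a_i(0)=1$, so \eqref{eq:psi} becomes $\exp(\eta_{\alpha\beta})$.

(4) By Lemma \ref{lem:identities}.(3), the map $C^a(s)$ defines a morphism $\cR\to p_{2*}\cV^a_s$. It is an isomorphism under the stated assumption.
\end{proof}

The next step identifies the limit at $s=0$ using only the fiber at $s=1$.

\begin{Prop}\label{prop:R}
The bundle $\cR$ is isomorphic to $\cO_Y^{\oplus m}$.
\end{Prop}
\begin{proof}
Let $a<0$. Then $q^a_i(1)=a-i$ is non-zero for all $i\geq0$. By Proposition \ref{prop:family}.(3) and (4),
\[
H^*(Y,\cR(a))\cong H^*\bigl(\cN^\sharp\otimes\cL^a\otimes\cO(0,a)\bigr)=H^*\bigl(\cU_W\otimes\cO(a-w_0,w_0)\bigr).
\]
We compute the last group from \eqref{eq:res}. For $p\neq0$, the bundle $A_p(w_0)$ is acyclic, so the $p$-th term does not contribute. The term with $p=0$ gives
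\[
H^*(Y,\cR(a))\cong H^*(X,\cO(a))\otimes H^0(A_0(w_0)).
\]
This vanishes for $-n\le a\le-1$, so $\cR$ is trivial by Lemma \ref{lem:trivial}. Taking $a=-n-1$ shows that its rank is $h^0(A_0(w_0))=m$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cU:=\cV^{w_0}$. It is flat over $\A^1$ by Proposition \ref{prop:family}.(1).

\medskip
\noindent(1) This follows from Proposition \ref{prop:family}.(3) and Proposition \ref{prop:R}.

\medskip
\noindent(2) Let $\cE$ be the direct image of $\cU\otimes p_1^*E$ on $Y\times\A^1$. The support of $\cU$ is finite over $Y\times\A^1$, so $\cE$ is coherent and its fibers are the sheaves $\Phi_s(E)$.

The support is also finite over $X\times\A^1$. By Proposition \ref{prop:family}.(1), the direct image of $\cU\otimes p_1^*E$ on $X\times\A^1$ is the tensor product of a vector bundle with the pull-back of $E$. It is therefore flat over $\A^1$. Hence $\cU\otimes p_1^*E$ and $\cE$ are flat over $\A^1$ as well. If $E$ is locally free, then $\cU\otimes p_1^*E$ is locally a direct sum of copies of $\cU$, and $\cE$ is locally free.

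\medskip
\noindent(3) Suppose that $s$ is not the reciprocal of an integer. Then $q^a_i(s)\neq0$ for all integers $a$ and $i$. As $\cO(b,0)=\cL^b\otimes\cO(0,b)$, Propositions \ref{prop:family} and \ref{prop:R} give
\begin{equation}\label{eq:right}
p_{2*}\bigl(\cU_s\otimes\cO(b,0)\bigr)\cong\bigl(p_{2*}\cV_s^{w_0+b}\bigr)(b)\cong\cO_Y(b)^{\oplus m}\qquad\text{for all }b\in\Z.
\end{equation}
It follows that $H^*(\cU_s\otimes\cO(b,e))\cong H^*(\cO_{\bP^n}(b+e))^{\oplus m}$ for all $b$ and $e$. Applying Lemma \ref{lem:trivial} to $p_{1*}(\cU_s\otimes\cO(-e,e))$, we get
\begin{equation}\label{eq:left}
p_{1*}\bigl(\cU_s\otimes\cO(0,e)\bigr)\cong\cO_X(e)^{\oplus m}\qquad\text{for all }e\in\Z.
\end{equation}
Both projections are finite on the support of $\cU_s$. So the projection formula yields
\[
H^i\bigl(Y,\Phi_s(E)(e)\bigr)\cong H^i\bigl(X,E\otimes p_{1*}(\cU_s\otimes\cO(0,e))\bigr)\cong H^i(X,E(e))^{\oplus m}.
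\]

Now let $E$ be a vector bundle. We apply relative Serre vanishing to $\cE$ and $\cE^\vee$, together with Serre duality on the fibers. This gives an integer $e_0$, independent of $s$, such that $\Phi_s(E)(e)$ has only $H^0$ for $e>e_0$ and only $H^n$ for $e<-e_0$. The corresponding entries of the table are constant in $s$ by flatness. Each of the finitely many other entries is constant on a cofinite subset of $\A^1$, by semicontinuity. A cofinite subset contains points that are not reciprocals of integers. Hence $\gamma(\Phi_s(E))=m\gamma(E)$ for all but finitely many $s$.

\medskip
Finally, Proposition \ref{prop:family}.(1) and the pair of formulas \eqref{eq:right}, \eqref{eq:left} are symmetric in $X$ and $Y$. So the same arguments apply when the projections are exchanged.
\end{proof}

\begin{Ex}[A jump at $s=1$]\label{ex:jump}
Let $n=1$ and $W=\{0,-2\}$. Then $m=2$ and $\cN=\cO(1)\oplus\cO(-1)$, with the summands in degrees $0$ and $1$. The bundle $\Phi_s(\cO)$ is the extension of $\cO(1)$ by $\cO(-1)$ whose class is $q_0^0(s)=1-s$ times the non-zero class of the cocycle $\eta$. Thus
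\[
\Phi_s(\cO)\cong\cO^{\oplus2}\quad(s\neq1),\qquad\Phi_W(\cO)\cong\cO(1)\oplus\cO(-1).
\]
So the exceptional values of $s$ in Theorem \ref{thm:main}.(3) do occur.
\end{Ex}

\section{Decompositions with roots in $W$}\label{sec:face}

\subsection{Additive sequences}
We call a short exact sequence of vector bundles
\[
0\to E'\to E\to E''\to0
\]
\emph{additive} if $H^i(E'(e))\to H^i(E(e))$ is injective for all $i$ and $e$. Equivalently, all connecting maps vanish, or $\gamma(E)=\gamma(E')+\gamma(E'')$.

\begin{Lem}\label{lem:additive}
For an additive sequence as above, $E\approx E'\oplus E''$.
\end{Lem}
\begin{proof}
Multiplying the extension class by $s\in\A^1$ gives a family with fiber $E$ over each $s\neq0$ and fiber $E'\oplus E''$ over $0$. These bundles have the same table.
\end{proof}

We will also use that $E\approx F$ implies $E\oplus G\approx F\oplus G$ for every vector bundle $G$.

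\subsection{The special fiber}
\begin{Lem}[cf.\ \cite{ErS16}]\label{lem:filtration}
Let $E$ be a vector bundle with $H^q(E(w_p))=0$ whenever $q\neq p$. Then there is a filtration
\[
0=E_{-1}\subset E_0\subset\dots\subset E_n=\Phi_W(E),\qquad E_p/E_{p-1}\cong H^p(E(w_p))\otimes A_p,
\]
and each sequence $0\to E_{p-1}\to E_p\to E_p/E_{p-1}\to0$ is additive.
\end{Lem}
\begin{proof}
Tensor \eqref{eq:res} with $p_1^*E$ and apply $Rp_{2*}$. We obtain a spectral sequence with first page
\[
\mathsf E_1^{-p,q}=H^q(E(w_p))\otimes A_p,
\]
converging to $R^{q-p}p_{2*}(\cU_W\otimes p_1^*E)$. By assumption it is concentrated in total degree zero. So it degenerates and gives the filtration.

The bundle $A_p(e)$ can have cohomology only in degree
\[
i_p(e):=\#\{l\neq p:w_l>e\}.
\]
If $p'<p$, then $w_{p'}>w_p$, and so $i_{p'}(e)\le i_p(e)$. Thus $E_{p-1}(e)$ has no cohomology in degree $i_p(e)+1$. Every connecting map therefore vanishes.
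\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:face}]
The integer $w_p$ is a root of $A_l$ for every $l\neq p$. By Lemma \ref{lem:bott} and the assumption on $\gamma(E)$,
\[
h^p(E(w_p))=mc_p,\qquad h^q(E(w_p))=0\quad(q\neq p).
\]
In particular $mc_p$ is an integer, and Lemma \ref{lem:filtration} applies. It gives a filtration of $\Phi_W(E)$ with quotients $A_p^{\oplus mc_p}$, and shows that
\[
\gamma(\Phi_W(E))=\sum_pmc_p\,\gamma(A_p)=m\,\gamma(E).
\]
Consider the set
\[
B:=\{s\in\A^1:\gamma(\Phi_s(E))=m\,\gamma(E)\}.
\]
It is cofinite by Theorem \ref{thm:main}.(3), and it contains both $0$ and $1$. Over $B$, the bundles $\Phi_s(E)$ form a table-preserving family with fibers $E^{\oplus m}$ and $\Phi_W(E)$. The last assertion follows by applying Lemma \ref{lem:additive} to each step of the filtration.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:supernatural}]
Take $W=\{z_1+1,z_1,\dots,z_n\}$, so that $A_0=A_z$ and $m=m_W$ depends only on $z$. We have $\gamma(E)=c_0\gamma(A_0)$, where $c_0$ is the ratio of the ranks of $E$ and $A_0$. The filtration in Theorem \ref{thm:face} has only one non-zero quotient, namely $A_z^{\oplus mc_0}$. All members of the family have the same table, so they are supernatural.
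\end{proof}

\section{Arbitrary cohomology tables}\label{sec:stable}

We write $H^i_*(E):=\bigoplus_eH^i(E(e))$, and call the groups with $0<i<n$ \emph{intermediate}. For $0\le j\le n$, the only intermediate cohomology of $\Omega^j$ is the line $H^j(\Omega^j)$, which occurs when $0<j<n$. We use the Koszul sequences
\begin{equation}\label{eq:koszul}
0\to\Omega^j\xrightarrow{\ \iota_j\ }\textstyle\bigwedge^jV\otimes\cO(-j)\to\Omega^{j-1}\to0.
\end{equation}

\subsection{Removing one cohomology class}
\begin{Lem}\label{lem:remove}
Let $E$ be a vector bundle with non-zero intermediate cohomology. Let $i>0$ be minimal with $H^i_*(E)\neq0$, and let $e$ be maximal with $H^i(E(e))\neq0$. Then there is an additive sequence of vector bundles
\[
0\to\Omega^i(-e)\to E\oplus\bigl(\textstyle\bigwedge^iV\otimes\cO(-i-e)\bigr)\to E'\to0.
\]
\end{Lem}
\begin{proof}
After twisting, we may assume $e=0$. View a non-zero class in $H^i(E)$ as a morphism $\xi\colon\cO\to E[i]$ in the derived category. The connecting maps of \eqref{eq:koszul} give a chain
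\[
\cO\to\Omega^1[1]\to\dots\to\Omega^i[i].
\]
For $1\le j\le i$, the obstruction to extending a morphism $\Omega^{j-1}[j-1]\to E[i]$ to $\Omega^j[j]$ lies in
\[
\bigl(\textstyle\bigwedge^jV\bigr)^\vee\otimes H^{i-j+1}(E(j)).
\]
This group is zero for $j=1$ by the choice of $e$, and for $2\le j\le i$ by the choice of $i$. So $\xi$ factors through $f[i]$ for some $f\colon\Omega^i\to E$. In particular, $f$ is injective on the line $H^i_*(\Omega^i)$.

The map $(f,\iota_i)$ embeds $\Omega^i$ as a subbundle, because $\iota_i$ does. It is injective on $H^0_*$, and $f$ makes it injective on the intermediate cohomology. The kernel of $\iota_i$ on $H^n_*$ is a quotient of $H^{n-1}_*(\Omega^{i-1})$, which vanishes since $0<i<n$. Hence the sequence is additive.
\end{proof}

\subsection{Bundles with the same table}
\begin{Prop}\label{prop:same}
Let $E$ and $F$ be vector bundles with $\gamma(E)=\gamma(F)$. Put
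\[
G:=\bigoplus_{0<i<n}\ \bigoplus_{e\in\Z}\cO(-i-e)^{\oplus\binom{n+1}{i}h^i(E(e))}.
\]
Then $E\oplus G\approx F\oplus G$.
\end{Prop}
\begin{proof}
Let
\[
P:=\bigoplus_{0<i<n}\ \bigoplus_{e\in\Z}\Omega^i(-e)^{\oplus h^i(E(e))}.
\]
We claim that $E\oplus G\approx P\oplus L$ for a direct sum of line bundles $L$, and argue by induction on the total dimension of the intermediate cohomology. When this dimension is zero, $E$ splits by Horrocks' criterion \cite{Hor64}. Otherwise, Lemmas \ref{lem:remove} and \ref{lem:additive} give
\[
E\oplus\cO(-i-e)^{\oplus\binom{n+1}{i}}\approx\Omega^i(-e)\oplus E'.
\]
By additivity, the intermediate part of $\gamma(E')$ is obtained from that of $\gamma(E)$ by lowering the entry $(i,e)$ by one. The claim follows from the induction hypothesis for $E'$.

The bundles $G$ and $P$ depend only on the table. So we also have $F\oplus G\approx P\oplus L'$ for a direct sum of line bundles $L'$. Comparing tables gives $\gamma(L)=\gamma(L')$, and therefore $L\cong L'$.
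\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Choose $k$ such that every $kc_z$ is an integer, and let $F:=\bigoplus_zA_z^{\oplus kc_z}$. Then $\gamma(F)=\gamma(E^{\oplus k})$. By Proposition \ref{prop:same}, there is a direct sum of line bundles $G$ with
\[
E^{\oplus k}\oplus G\approx F\oplus G.
\]
The same summand $G$ can be used for one copy of $E^{\oplus k}$ after another:
\[
E^{\oplus kN}\oplus G\approx E^{\oplus k(N-1)}\oplus F\oplus G\approx\dots\approx F^{\oplus N}\oplus G.\qedhere
\]
\end{proof}

\end{document}
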